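\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{{\bf R}}

\begin{document}

\title{THE HYERS-ULAM CONSTANT OF A BANACH SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in every real Banach space the best constant in the Hyers-Ulam
theorem on the isometric approximation of surjective nearisometries is the Jung
constant. This answers a question in V\"ais\"al\"a's survey of 2001. In dimension
at least two, the constant does not decrease when only homeomorphisms are allowed.
\end{abstract}

\section{Introduction}

Throughout the paper, $X$ and $Y$ are nonzero real Banach spaces. For
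$\eps\ge0$, an $\eps$-{\it nearisometry} is a map $f:X\to Y$, not necessarily
continuous, which changes no distance by more than $\eps$:
$$
\|x-y\|-\eps\le\|f(x)-f(y)\|\le\|x-y\|+\eps,\qquad x,y\in X .
$$
It is {\it nearsurjective} if the function $y\mapsto\dist(y,f(X))$ is bounded
on $Y$.

D.H. Hyers and S.M. Ulam \cite{HyU} discovered in 1945 that a surjective
nearisometry between Hilbert spaces stays uniformly close to an isometry. The
extension to all Banach spaces is due to J. Gevirtz \cite{Gev}, who built on work
of P.M. Gruber \cite{Gru}. M. Omladi\v c and P. \v Semrl \cite{OmS} then found the
optimal estimate in the normalized form of the problem: a surjective
$\eps$-nearisometry with $f(0)=0$ is within $2\eps$ of a bijective linear
isometry. P. \v Semrl and J. V\"ais\"al\"a \cite{SeV} showed that
nearsurjectivity suffices for this.

One can often do better if the isometry is allowed to move the origin. The {\it
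Hyers-Ulam constant} $H(X)$ is the infimum of the numbers $c$ with the following
property: for each $\eps>0$ and each surjective $\eps$-nearisometry $f$ of $X$
onto a Banach space $Y$ there is a surjective isometry $S:X\to Y$ with
\begin{equation}\label{approx}
\|f(x)-S(x)\|\le c\eps,\qquad x\in X .
\end{equation}
The {\it Jung constant} $J(X)\in[1,2]$ is the infimum of the numbers $c$ such that
every subset of $X$ of diameter at most $2$ lies in a closed ball of radius $c$.
In 1998, \v Semrl \cite{Sem} proved that
\begin{equation}\label{upper}
H(X)\le J(X),
\end{equation}
and he showed that both sides are equal to $2$ for the space of convergent
sequences. T. Huuskonen and V\"ais\"al\"a \cite{HuV} proved that equality holds
for all Hilbert spaces and for $c_0$. They also showed that in Hilbert spaces
nothing is gained by assuming that $f$ is continuous. Whether (\ref{upper}) is
sharp for every Banach space is stated as an open question in V\"ais\"al\"a's
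survey \cite[2.3]{Vai}, and to our knowledge it has remained open. We shall prove
that the answer is affirmative:
\begin{equation}\label{main}
H(X)=J(X)\quad\mbox{for every Banach space }X .
\end{equation}
In fact, a given number $c$ is admissible in the definition of $H(X)$ if and only
if it is admissible in the definition of $J(X)$. Thus we also find out exactly
when the first infimum is attained.

The proof consists in prescribing the {\it displacement set}
$$
D(f)=\{f(x)-x:\ x\in X\}
$$
of a map $f:X\to X$. If $f$ is an $\eps$-nearisometry and $D(f)$ is bounded, then
the results quoted above imply that the diameter of $D(f)$ is at most $2\eps$.
We show in Section 2 that for convex bodies there is no other restriction: every
closed convex set $K$ with nonempty interior and diameter at most $2\eps$ is the
displacement set of a bijective $\eps$-nearisometry. The map is the reflection
$x\mapsto-x$ on $-K/2$. Every other point is moved by a vector in $K/2$, so chosen
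that the distance from the image to $K/2$ equals the distance from the point to
$-K/2$. On the real line, a reflection combined with a shift already occurs in
S.J. Dilworth's version \cite{Dil} of the sharpness example of \cite{OmS}. In a
general space, however, the displacement cannot be constant near infinity; see
Remarks \ref{rem2}.

These maps are very discontinuous. In Section 3 we replace them by homeomorphisms,
at the cost of an arbitrarily small error, whenever $\dim X\ge2$. No smoothness,
convexity or separability is required of the space. It follows that the best
constant in (\ref{approx}) is $J(X)$ for continuous maps in every Banach space,
and for homeomorphisms in every Banach space other than the real line.

\section{Bijective nearisometries of general Banach spaces}

We write $d(A)$ for the diameter of a set $A$ and $\overline B(z,r)$ for the closed
ball with center $z$ and radius $r$, and we put $\overline B(r)=\overline B(0,r)$.
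Passing to the closed convex hull does not change the diameter of a set.

The only result on nearisometries that we need is the following theorem of
\v Semrl and V\"ais\"al\"a \cite[Theorem 3.5]{SeV}.

\begin{thm}\label{SV}
If $\eps\ge0$ and $f:X\to Y$ is a nearsurjective $\eps$-nearisometry with $f(0)=0$,
then there is a bijective linear isometry $U:X\to Y$ with
$\|f(x)-Ux\|\le2\eps$ for all $x\in X$.
\end{thm}

Part (a) of the next lemma is the observation behind (\ref{upper}); compare
\cite{Sem}.

\begin{lem}\label{diam}
{\rm (a)} For each nearsurjective $\eps$-nearisometry $f:X\to Y$ there is a
bijective linear isometry $U:X\to Y$ such that the set $\{f(x)-Ux:x\in X\}$ has
diameter at most $2\eps$.

{\rm (b)} Let $f:X\to X$ be a map with $D(f)$ bounded, and let $S:X\to X$ be an
isometry with $\|f(x)-S(x)\|\le r$ for all $x$. Then $D(f)$ lies in a closed ball
of radius $r$.
\end{lem}
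{\bf Proof.} For $x\in X$, Theorem \ref{SV} applied to $y\mapsto f(x+y)-f(x)$
gives a bijective linear isometry $U_x$ with
$$
\|f(x+y)-f(x)-U_xy\|\le2\eps,\qquad y\in X .
$$
The linear map $U_x-U_0$ has bounded range, and so it vanishes. This proves (a)
with $U=U_0$.

In (b), the map $S-\id$ is bounded. Hence $S$ is a nearsurjective
$0$-nearisometry, and by (a) we have $S(x)=Ux+z$ with $U$ linear and $z\in X$.
Since $U-\id$ has bounded range, $U=\id$. Thus $D(f)\subset\overline B(z,r)$.\\

All our examples are recognized as nearisometries by the following criterion.

\begin{lem}\label{crit}
Let $P,Q\subset X$ be nonempty sets of diameter at most $\eps$, and let
$\sigma\ge0$. Suppose that a map $f:X\to X$ satisfies
\begin{align}
&|\dist(f(x),Q)-\dist(x,P)|\le\sigma\quad\mbox{for all }x\in X,\label{level}\\
&f(x)-x\in Q\quad\mbox{whenever }\dist(x,P)>\sigma.\label{far}
\end{align}
Then $f$ is an $(\eps+4\sigma)$-nearisometry.
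\end{lem}
{\bf Proof.} Let $x,y\in X$. If both points are at distance greater than $\sigma$
from $P$, then (\ref{far}) gives
$$
\big|\,\|f(x)-f(y)\|-\|x-y\|\,\big|\le\|(f(x)-x)-(f(y)-y)\|\le d(Q)\le\eps .
$$
Otherwise we may assume that $\dist(x,P)\le\sigma$. Put $s=\dist(y,P)$. Since
$d(P)\le\eps$, we have
$$
s-\sigma\le\|x-y\|\le s+\eps+\sigma .
$$
By (\ref{level}), $\dist(f(x),Q)\le2\sigma$ and $|\dist(f(y),Q)-s|\le\sigma$.
Since $d(Q)\le\eps$, we get in the same way
$$
s-3\sigma\le\|f(x)-f(y)\|\le s+\eps+3\sigma .
$$
The two distances therefore differ by at most $\eps+4\sigma$.\\

We now prescribe the displacement set. Bijectivity is obtained by counting. Related
counting arguments are used in \cite{Tab} and \cite{BRT} to replace nearsurjective
maps by surjective ones.

\begin{thm}\label{exact}
Let $K\subset X$ be a closed convex set with nonempty interior and with
$d(K)\le2\eps$. Then there is a bijective $\eps$-nearisometry $f:X\to X$ such that
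$D(f)=K$.
\end{thm}
{\bf Proof.} Adding a constant to $f$ translates $D(f)$. We may thus assume that
$0$ is an interior point of $K$ and, if $\dim X=1$, that it is the midpoint of $K$.
Put $Q=K/2$ and $P=-Q$, and choose $\lambda>0$ with $\overline B(\lambda)\subset Q$.
Then also $\overline B(\lambda)\subset P$, and $d(P)=d(Q)\le\eps$. We call points
$x\in X\setminus P$ and $y\in X\setminus Q$ {\it partners} if
$$
y-x\in Q\qquad\mbox{and}\qquad\dist(y,Q)=\dist(x,P).
$$

It suffices to find a bijection $f:X\setminus P\to X\setminus Q$ that maps each
point to one of its partners. Indeed, setting $f(x)=-x$ for $x\in P$ we then obtain
a bijection of $X$ which satisfies (\ref{level}) and (\ref{far}) with $\sigma=0$.
By Lemma \ref{crit} it is an $\eps$-nearisometry. The displacements of the points
of $P$ fill the set $2Q=K$, and all other displacements lie in $Q\subset K$.

If $\dim X=1$, then $P=Q$, and each point outside $P$ is its own partner. Assume
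that $\dim X\ge2$, and let $\kappa$ be the cardinality of $X$. We claim that each
$x\in X\setminus P$ has $\kappa$ partners. Put $s=\dist(x,P)>0$ and consider the
continuous function
$$
g(q)=\dist(x+q,Q),\qquad q\in Q .
$$
Each solution $q$ of $g(q)=s$ gives a partner $x+q$.

Since $s=\inf_{q\in Q}\|x+q\|$, there is $q_1\in Q$ with $\|x+q_1\|<s+\lambda$.
As $\overline B(\lambda)\subset Q$, we have
$$
g(q_1)\le\max\{0,\ \|x+q_1\|-\lambda\}<s .
$$
Next, $\overline B(\lambda)\subset P$ and $x\notin P$ imply that
$s\le\|x\|-\lambda$. Choose a linear functional $F$ of norm one with $Fx=\|x\|$,
and a point $q_2\in Q$ with $Fq_2>\sup F(Q)-\lambda$. Then
$$
g(q_2)\ge Fx+Fq_2-\sup F(Q)>\|x\|-\lambda\ge s .
$$
The interior of $Q$ is dense in $Q$, so we can take $q_1$ and $q_2$ to be interior
points. Let $E$ be a closed hyperplane through the origin which does not contain
$q_2-q_1$. For every sufficiently small $w\in E$, the segment $[q_1+w,q_2+w]$ lies
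in $Q$ and $g(q_1+w)<s<g(q_2+w)$. Each of these segments contains a solution of
$g(q)=s$, and the segments are pairwise disjoint. Since $E\ne\{0\}$ and $X$ is
isomorphic to $E\times\R$, every ball of $E$ has cardinality $\kappa$. This proves
the claim.

Interchanging $P$ and $Q$ we see that for each $y\in X\setminus Q$ there are
$\kappa$ points $p\in P$ with $\dist(y+p,P)=\dist(y,Q)$. Since $-p\in Q$, the
points $y+p$ are partners of $y$.

Enumerate $X\setminus P$ and $X\setminus Q$ as $(x_\xi)$ and $(y_\xi)$, where $\xi$
runs through the ordinals less than $\kappa$. At step $\xi$ of a transfinite
induction we match $x_\xi$, unless it is already matched, with an unmatched
partner, and then we do the same for $y_\xi$. This is possible, because fewer than
$\kappa$ points have been used before each step. The resulting matching is the
required bijection.\\

We can now determine the Hyers-Ulam constant.

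\begin{thm}\label{HJ}
For a Banach space $X$ and a number $c>0$, the following conditions are equivalent.

{\rm (i)} For each $\eps>0$ and each nearsurjective $\eps$-nearisometry $f$ of $X$
into a Banach space $Y$, there is a surjective isometry $S:X\to Y$ satisfying
{\rm (\ref{approx})}.

{\rm (ii)} For each $\eps>0$ and each bijective $\eps$-nearisometry $f:X\to X$,
there is an isometry $S:X\to X$ satisfying {\rm (\ref{approx})}.

{\rm (iii)} Each subset of $X$ of diameter at most $2$ lies in a closed ball of
radius $c$.

\noindent In particular, $H(X)=J(X)$.
\end{thm}
{\bf Proof.} Assume (iii), let $f$ be as in (i), and let $U$ be given by Lemma
\ref{diam}(a). Since $Y$ is linearly isometric to $X$, the range of $f-U$ lies in a
ball $\overline B(z,c\eps)$ of $Y$. Then $S=U+z$ satisfies (\ref{approx}). Thus
(iii) implies (i), and (i) trivially implies (ii).

Assume (ii). By Theorem \ref{exact} and Lemma \ref{diam}(b), every closed convex
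set with nonempty interior and diameter at most $2\eps$ lies in a closed ball of
radius $c\eps$. Let $A\subset X$ be nonempty with $d(A)\le2$. If $c\ge2$, then
$A\subset\overline B(a,c)$ for any $a\in A$. Suppose that $c<2$, and choose $\eta>0$
with $r=c(1+\eta)<2$. The closed convex hull of $A+\overline B(\eta)$ has nonempty
interior and diameter at most $2(1+\eta)$. Hence $A\subset\overline B(z,r)$ for
some $z\in X$. Put $\lambda=\min\{1,2-r\}$. The closed convex hull of
$A\cup\overline B(z,\lambda)$ has nonempty interior and diameter at most $2$, and
so it lies in a closed ball of radius $c$. This proves (iii).

The property of $c$ used to define $H(X)$ follows from (i) and implies (ii). It is
therefore equivalent to (iii), and $H(X)=J(X)$.\\

Known values of the Jung constant now become values of the Hyers-Ulam constant. In
the next corollary, the corresponding statements for $J(X)$ are due to W.J. Davis
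\cite{Dav}, D. Amir \cite{Ami} and S.A. Pichugov \cite{Pic}, respectively.

\begin{cor}
{\rm (a)} $H(X)=1$ if and only if $X$ is $1$-injective.

{\rm (b)} $H(C(T))=2$ if the compact Hausdorff space $T$ is not extremally
disconnected.

{\rm (c)} $H(L^p[0,1])=\max\{2^{1/p},2^{1-1/p}\}$ for $1\le p<\infty$.
\end{cor}

\begin{rems}\label{rem2}\rm
1. If $\dim X=n<\infty$, then there are extremal maps. By the Blaschke selection
theorem, some compact convex set $A$ of diameter at most $2$ lies in no ball of
radius less than $J(X)$. Moreover, $J(X)\le2n/(n+1)<2$ by \cite{Boh}. As in the
proof of Theorem \ref{HJ}, we can enlarge $A$ to a convex body of diameter at most
$2$. Theorem \ref{exact} and Lemma \ref{diam}(b) then give a bijective
$1$-nearisometry of $X$ whose distance from every isometry is at least $J(X)$.

2. Local modifications of isometries cannot prove (\ref{main}) when $J(X)>1$.
Suppose that an $\eps$-nearisometry $f:X\to X$ is the identity outside a bounded
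set, and let $v=f(x)-x\ne0$. For $y=x-tv$ with $t$ large we have
$\|f(x)-f(y)\|=\|x-y\|+\|v\|$. Hence $D(f)\subset\overline B(\eps)$.
\end{rems}

\section{Homeomorphic nearisometries}

This section begins with a continuous substitute for the matching in the proof of
Theorem \ref{exact}. We deform $-Q$ into $Q$ and look for a flow with velocities in
$Q$ that nearly preserves the distance to the moving set. This distance need not be
differentiable, so we do not try to control its derivative from both sides at the
same point. Instead, we prevent it from increasing on one family of thin layers and
from decreasing on another. Each of these two requirements is a convex condition on
the velocity, and local choices can be patched together as in the construction of
pseudo-gradient fields by R.S. Palais \cite{Pal}.

We shall use the following standard fact on differential equations in Banach spaces.
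If a time-dependent vector field on $X$ is bounded and locally Lipschitz, then its
integral curves exist on the whole time interval, and the flow between any two times
is a homeomorphism of $X$.

\begin{prop}\label{flow}
Let $Q\subset X$ be a closed convex set with $0\in Q$ and $d(Q)\le1$, and let
$0<\eta<1/2$. Then there is a homeomorphism $h$ of $X$ onto itself such that

{\rm (a)} $h(x)-x\in Q$ for all $x\in X$,

{\rm (b)} $|\dist(h(x),Q)-\dist(x,-Q)|\le9\eta$ for all $x\in X$,

{\rm (c)} $h(x)=x$ for $\|x\|\le\eta$.
\end{prop}
{\bf Proof.} For $0\le t\le1$ and $x\in X$ put
$$
C_t=tQ-(1-t)Q,\qquad\rho(t,x)=\dist(x,C_t).
$$
Then $C_0=-Q$, $C_1=Q$, and $0\in C_t$ for all $t$. The set $\{(t,y):y\in C_t\}$ is
the convex hull of $\{0\}\times(-Q)$ and $\{1\}\times Q$. Hence $\rho$ is convex on
$[0,1]\times X$. Since $Q\subset\overline B(1)$, we have
\begin{equation}\label{lip}
|\rho(t,x)-\rho(t',x')|\le2|t-t'|+\|x-x'\| .
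\end{equation}

Let $\Omega=(0,1)\times X$. For $z\in\Omega$ and $w\in\R\times X$, the one-sided
derivative
$$
\rho'(z;w)=\lim_{s\to0+}\frac{\rho(z+sw)-\rho(z)}{s}
$$
exists, and by convexity it is the infimum of the difference quotients. It is
therefore upper semicontinuous in $z$ for fixed $w$. It is also convex in $w$ for
fixed $z$. Thus the sets
\begin{align*}
A_+(z)&=\{q\in Q:\ \rho'(z;(1,q))<\eta\},\\
A_-(z)&=\{q\in Q:\ \rho'(z;-(1,q))<\eta\}
\end{align*}
are convex, and a point that belongs to $A_\pm(z)$ also belongs to $A_\pm(z')$ for
all $z'$ near $z$.

We show that these sets are nonempty. Let $z=(t,x)\in\Omega$. Choose $q,q'\in Q$
such that the point $y=tq-(1-t)q'$ satisfies
$$
\|x-y\|<\rho(z)+\eta t(1-t).
$$
Since $0\in Q$, we have $y+(1-t)q'=tq\in C_1$ and $y-tq=-(1-t)q'\in C_0$.
Consequently,
\begin{align*}
\rho\big(z+(1-t)(1,q')\big)&\le\|x-y\|<\rho(z)+\eta(1-t),\\
\rho\big(z-t(1,q)\big)&\le\|x-y\|<\rho(z)+\eta t .
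\end{align*}
Hence $q'\in A_+(z)$ and $q\in A_-(z)$.

For $k=1,2,\dots$ we call $[(4k-2)\eta,(4k-1)\eta]$ a {\it positive layer} and
$[4k\eta,(4k+1)\eta]$ a {\it negative layer}. Every closed subinterval of
$[0,\infty)$ of length at least $5\eta$ contains a layer of each sign. Let $Z_+$
and $Z_-$ be the sets of all $z\in\Omega$ for which $\rho(z)$ lies in a positive or
in a negative layer, respectively, and let $Z_0=\{z\in\Omega:\rho(z)\le\eta\}$.
These three sets are pairwise disjoint and closed in $\Omega$. Define
$$
A(z)=\begin{cases}
A_+(z)&\mbox{if }z\in Z_+,\\
A_-(z)&\mbox{if }z\in Z_-,\\
\{0\}&\mbox{if }z\in Z_0,\\
Q&\mbox{otherwise.}
\end{cases}
$$
Each $z\in\Omega$ has a neighborhood that meets none of the sets $Z_+,Z_-,Z_0$
which do not contain $z$. It follows that every $q\in A(z)$ belongs to $A(z')$ for
all $z'$ near $z$. As $\Omega$ is paracompact, there are a locally finite open cover
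$(G_i)$ of $\Omega$ and points $q_i\in Q$ such that $q_i\in A(z)$ for all
$z\in G_i$. Put
$$
\psi_i(z)=\min\{1,\dist(z,\Omega\setminus G_i)\},\qquad
V(z)=\frac{\sum_i\psi_i(z)q_i}{\sum_i\psi_i(z)} .
$$
Then $V:\Omega\to Q$ is locally Lipschitz, and $V(z)\in A(z)$ for all $z$, because
the sets $A(z)$ are convex.

For $x\in X$, let $\gamma:[\eta,1-\eta]\to X$ be the solution of
$$
\gamma'(t)=V(t,\gamma(t)),\qquad\gamma(\eta)=x,
$$
and set $h(x)=\gamma(1-\eta)$. Then $h$ is a homeomorphism of $X$ onto itself. Since
$Q$ is closed and convex and contains $0$, we have
$$
h(x)-x=\int_\eta^{1-\eta}V(t,\gamma(t))\,dt\in(1-2\eta)Q\subset Q,
$$
which is (a). If $\|x\|\le\eta$, then $(t,x)\in Z_0$ for all $t$, and $\gamma$ is
constant. This gives (c).

To prove (b), consider the Lipschitz function $u(t)=\rho(t,\gamma(t))$. Write
$z=(t,\gamma(t))$. Since $\gamma$ is continuously differentiable and $\rho$ is
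Lipschitz, the right derivative of $u$ at $t$ is $\rho'(z;(1,V(z)))$ and the left
derivative is $-\rho'(z;-(1,V(z)))$. Hence $u'(t)<\eta$ for almost all $t$ such that
$u(t)$ is in a positive layer, and $u'(t)>-\eta$ for almost all $t$ such that $u(t)$
is in a negative layer.

Suppose that $u(1-\eta)-u(\eta)\ge5\eta$. Then there is an interval $[t_1,t_2]$ on
which $u$ stays in a positive layer and passes from its lower endpoint to its upper
endpoint. This leads to the contradiction
$$
\eta=u(t_2)-u(t_1)\le\eta(t_2-t_1)<\eta .
$$
In the same way, the negative layers exclude the possibility
$u(1-\eta)-u(\eta)\le-5\eta$. Thus $|u(1-\eta)-u(\eta)|<5\eta$. Finally, by
(\ref{lip}),
$$
|u(\eta)-\dist(x,-Q)|\le2\eta,\qquad|u(1-\eta)-\dist(h(x),Q)|\le2\eta,
$$
and (b) follows.\\

The next lemma takes the place of the reflection of $-Q$ onto $Q$. We cannot work
with finitely many points only, since the Jung constant of an infinite-dimensional
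space need not be determined by its finite subsets.

\begin{lem}\label{move}
Suppose that $\dim X\ge2$, and let $Q$ and $\eta$ be as in Proposition \ref{flow}.
Then there are a set $N\subset Q$, vectors $e_a\in\overline B(\eta)$ for $a\in N$,
and homeomorphisms $\alpha,\beta$ of $X$ onto itself such that

{\rm (a)} $\dist(q,N)\le\eta$ for all $q\in Q$,

{\rm (b)} $\alpha(x)=x$ if $\dist(x,-Q)\ge2\eta$, and $\beta(x)=x$ if
$\dist(x,Q)\ge2\eta$,

{\rm (c)} $\alpha(e_a-a)=e_a$ and $\beta(e_a)=e_a+a$ for all $a\in N$.
\end{lem}
{\bf Proof.} Let $N$ be a maximal subset of $Q$ whose distinct points are at distance
at least $\eta$ from each other. Then (a) holds.

Assume first that $\dim X<\infty$. Then $N$ is finite, and we put $e_a=\eta a$. Each
of the families $(e_a-a)$, $(e_a)$, $(e_a+a)$ consists of distinct points. The first
two lie in the open convex set $\{x:\dist(x,-Q)<2\eta\}$, and the last two lie in
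$\{x:\dist(x,Q)<2\eta\}$. In a connected open subset of $\R^n$, $n\ge2$, any finite
sequence of distinct points can be mapped onto any other such sequence of the same
length by a compactly supported homeomorphism. This gives $\alpha$ and $\beta$.

Assume next that $\dim X=\infty$. The cardinality $\kappa$ of $N$ does not exceed the
density character of $X$. Well-order $N$ so that each element has fewer than $\kappa$
predecessors. We choose the vectors $e_a$ by induction. Let $Y_a$ be the closed
linear span of $a$ and of all $b$ and $e_b$ with $b$ preceding $a$. If $N$ is
countable, then $Y_a$ is finite-dimensional. If $N$ is uncountable, then the density
character of $Y_a$ is less than $\kappa$. In both cases $Y_a\ne X$, and Riesz's lemma
gives a vector $e_a$ with $\|e_a\|=\eta$ and $\dist(e_a,Y_a)\ge\eta/2$.

If $b$ precedes $a$, then the line $e_b+\R b$ lies in $Y_a$, whereas $e_a+\R a$ lies
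in $e_a+Y_a$. Hence the segments $I_a=[e_a,e_a+a]$ are at distance at least $\eta/2$
from each other. Define
$$
W(x)=\sum_{a\in N}\max\Big\{0,\ 1-\frac8\eta\dist(x,I_a)\Big\}\,a .
$$
The supports of the terms are at distance at least $\eta/4$ from each other, so $W$
is a bounded and locally Lipschitz vector field. It is equal to $a$ on $I_a$. Since
$I_a\subset Q+\overline B(\eta)$, it vanishes where $\dist(x,Q)\ge2\eta$. The
time-one map of its flow is the required homeomorphism $\beta$. The same formula with
the segments $[e_a-a,e_a]\subset-Q+\overline B(\eta)$ in place of $I_a$ gives
$\alpha$.\\

Combining these two results we obtain an approximate version of Theorem \ref{exact}
for homeomorphisms.

\begin{thm}\label{homeo}
Suppose that $\dim X\ge2$, that $\eps,\delta>0$, and that $K\subset X$ is a nonempty
convex set with $d(K)\le2\eps$. Then there is a homeomorphism $f$ of $X$ onto itself
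which is an $(\eps+\delta)$-nearisometry and for which the Hausdorff distance between
$D(f)$ and $K$ is at most $\delta$.
\end{thm}
{\bf Proof.} After a change of scale and a translation, we may assume that $\eps=1$
and $0\in K$. We may also assume that $K$ is closed and that $\delta<1$. Put $Q=K/2$,
$P=-Q$ and $\eta=\delta/52$. With $h$ from Proposition \ref{flow} and $\alpha,\beta$
from Lemma \ref{move}, we set
$$
f=\beta\circ h\circ\alpha .
$$

The bijection $\alpha$ fixes all points outside $\{x:\dist(x,P)<2\eta\}$, and so it
maps this set onto itself. It therefore changes the distance to $P$ by at most
$2\eta$. Similarly, $\beta$ changes the distance to $Q$ by at most $2\eta$. Together
with Proposition \ref{flow}(b), this shows that (\ref{level}) holds with
$\sigma=13\eta$. If $\dist(x,P)>\sigma$, then $\alpha(x)=x$ and
$\dist(h(x),Q)>4\eta$. Hence $f(x)=h(x)$, and (\ref{far}) follows from Proposition
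\ref{flow}(a). By Lemma \ref{crit}, $f$ is a $(1+\delta)$-nearisometry.

If $\dist(x,P)>\sigma$, then $f(x)-x\in Q\subset K$. If $\dist(x,P)\le\sigma$, then
$\dist(f(x),Q)\le2\sigma$, and since $Q-P=K$, we obtain
$\dist(f(x)-x,K)\le3\sigma<\delta$. Conversely, for $a\in N$ we have $h(e_a)=e_a$ by
Proposition \ref{flow}(c), and thus
$$
f(e_a-a)=e_a+a .
$$
Hence $2N\subset D(f)$, and every point of $K$ is at distance at most $2\eta<\delta$
from $D(f)$.\\

Let $H_c(X)$ and $H_h(X)$ be defined in the same way as $H(X)$, but with $f$
restricted to continuous surjections and to homeomorphisms, respectively. Our last
theorem determines both constants for all Banach spaces.

\begin{thm}
For every Banach space $X$ we have $H_c(X)=J(X)$. If $\dim X\ge2$, then also
$H_h(X)=J(X)$. For the real line, $H_h(\R)=1/2$, whereas $J(\R)=1$.
\end{thm}
{\bf Proof.} By Theorem \ref{HJ}, $H_h(X)\le H_c(X)\le H(X)=J(X)$. Suppose that
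$\dim X\ge2$ and $c>H_h(X)$. Let $A\subset X$ be nonempty with $d(A)\le2$, and let
$\delta>0$. Apply Theorem \ref{homeo} with $\eps=1$ to the convex hull of $A$. The
resulting homeomorphism $f$ is within $c(1+\delta)$ of an isometry. By Lemma
\ref{diam}(b), $D(f)$ lies in a ball of radius $c(1+\delta)$, and hence $A$ lies in a
ball of radius $c(1+\delta)+\delta$. As $\delta\to0$, we get $J(X)\le c$. Thus all
four constants are equal.

Now let $X=\R$, let $P=Q=[-1/2,1/2]$, and let $0<\delta<1/2$. Choose a continuous map
$f:\R\to\R$ which is the identity outside $P$, maps $P$ onto itself, and satisfies
$$
f(-1/2+\delta)=1/2,\qquad f(1/2-\delta)=-1/2 .
$$
By Lemma \ref{crit} with $\sigma=0$, this is a $1$-nearisometry. It is surjective,
and $D(f)$ is bounded and contains $\pm(1-\delta)$. Lemma \ref{diam}(b) gives
$H_c(\R)\ge1-\delta$, and hence $H_c(\R)=1$.

Finally, a homeomorphism $f$ of $\R$ is monotone, and replacing it by $-f$ if
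necessary we may assume that it is increasing. Such a map is an $\eps$-nearisometry
if and only if $d(D(f))\le\eps$. It is then within $\eps/2$ of a translation, so
$H_h(\R)\le1/2$. Equality follows from Lemma \ref{diam}(b) applied to
$f(x)=x+\max\{0,\min\{x,\eps\}\}$, for which $D(f)=[0,\eps]$.

\end{document}
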